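# A Polynomial-Time Approximation Scheme for Non-preemptive Scheduling in a Smart Grid Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the offline scheduling of flexible electricity demand. Each request has a power requirement, a duration, and a time interval within which it must be served without interruption. The cost of a timeslot is a convex function of its load, and the total cost is to be minimized. The problem is strongly NP-hard, and for the usual cost $x^\alpha$ the known approximation ratios are constants that grow rapidly with $\alpha$. We give a deterministic polynomial-time approximation scheme for the general problem. It allows arbitrary power requirements, durations and intervals, all encoded in binary, and uses no resource augmentation. It applies to every convex cost function that satisfies a doubling condition. No fully polynomial scheme exists unless P = NP. We also obtain an additive scheme for the energy consumed above a given capacity, which applies to peak minimization and non-preemptive machine minimization.

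## 1 Introduction

Demand response lets a grid operator decide when flexible appliances run. A request specifies how much power is drawn (its *height*), for how long (its *width*), and the interval in which it may be served. Once started, a request runs to completion. Generation becomes more expensive as demand rises, so each timeslot is charged a convex function $g$ of its load, most commonly $g(x)=x^\alpha$. Following Liu, Liu and Wong [14], we call the problem of minimizing the total charge $\mathsf{GRID}$. This paper determines how closely its optimum can be approached in polynomial time.

**Previous work.** Koutsopoulos and Tassiulas [13] formulated the problem for convex costs and showed that it is NP-hard. Burcea et al. [3] solved the case of unit widths and unit heights exactly. Liu, Liu and Wong [14] treated general jobs by relating $\mathsf{GRID}$ to speed scaling. They obtained an $O(\log^\alpha(w_{\max}/w_{\min}))$-competitive online algorithm, a $2^{\alpha+1}$-approximation for unit widths, and fixed-parameter exact algorithms. Chau, Feng and Thang [4] gave an $O(\alpha^\alpha)$-competitive algorithm in a more general model.

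The best offline ratio that we know of comes from applying the framework of Makarychev and Sviridenko [15] to the time-indexed formulation. It is $(1+\varepsilon)A_\alpha$, in time polynomial in the length of the horizon, where $A_\alpha$ is the fractional Bell number ($A_2=2$, $A_3=5$). For the related resource leveling problem, Györgyi and Kis [11] gave approximation schemes when all jobs have unit duration.

Non-preemptive jobs with time windows have also been studied under hard capacity constraints. For machine minimization, the ratio $O(\sqrt{\log n/\log\log n})$ of Chuzhoy et al. [6] was recently improved to a cube root [18]. For throughput maximization, recent work gives ratios $4/3+\varepsilon$ [1] and $12/11+\varepsilon$ [5]. Im et al. [12] developed a dynamic program for such problems that stores compact sketches of job sets. It takes quasi-polynomial time and uses extra speed.

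**Our contribution.** We give the first polynomial-time approximation scheme (PTAS) for $\mathsf{GRID}$ (Theorem 15). For every fixed $\alpha\ge1$ and $\varepsilon>0$, it computes a $(1+\varepsilon)$-approximate schedule for every convex cost function with $g(0)=0$ and $g(\lambda x)\le\lambda^\alpha g(x)$ for all $\lambda\ge1$. The exponent of its running time depends heavily on $\alpha$ and $\varepsilon$. Standard reductions exclude a fully polynomial scheme and show that some restriction on $g$ is needed (Theorem 16). Table 1 compares the results.

| Width | Height | Ratio | Source |
|---|---|---|---|
| Unit | Unit | $1$ | [3] |
| Unit | Arbitrary | $2^{\alpha+1}$ | [14] |
| Arbitrary | Arbitrary | $O(\log^\alpha(w_{\max}/w_{\min}))$, online | [14] |
| Arbitrary | Arbitrary | $O(\alpha^\alpha)$, online | [4] |
| Arbitrary | Arbitrary | $(1+\varepsilon)A_\alpha$, pseudo-polynomial time | via [15] |
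| Arbitrary | Arbitrary | $1+\varepsilon$ | Theorem 15 |

*Table 1: Results for total electricity cost with $g(x)=x^\alpha$.*

The proof has two parts. The first is an additive scheme for instances in which the load is bounded and jobs may be rejected at a penalty. As in [12], we run a dynamic program over a tree of time intervals. To make it polynomial, the jobs that enter a node must be described in $O(\log n)$ bits. The difficulty comes from jobs whose release time or deadline lies inside the node. These endpoints cannot be rounded to a coarse common grid, because the only cheap place for a job may be at the very end of its interval.

We therefore round endpoints separately for each job size, and we split every other node at a weighted median of the endpoints it has inherited. The weight of an endpoint grows geometrically with its age in the tree. This keeps the total weight logarithmic, and it pays for recording older jobs with the increasing precision that they need.

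The second part reduces the general problem to the bounded one. As in [14], we refer to an optimal speed scaling schedule. We group jobs by their speeds in that schedule and show that the groups hardly interact. The remaining jobs are inserted greedily, and a maximal inequality bounds the cost of doing so.

Several tools are classical: linear grouping [8], packing with divisible sizes [7], shifting [2], and the use of separators to balance boundaries as well as sizes [9].

**Organization of the paper.** Section 2 contains definitions and basic facts. Section 3 treats bounded load. Section 4 gives the PTAS and the lower bounds. Section 5 turns to peak load and machine minimization, and Section 6 concludes.

## 2 Definitions and preliminaries

**The input.** We are given a set $\mathcal J$ of $n$ jobs. Job $J$ has a release time $r(J)$, a deadline $d(J)$, a width $w(J)\ge1$ and a height $h(J)\ge1$. These are integers written in binary, with $w(J)\le d(J)-r(J)$. The *feasible interval* of $J$ is $I(J)=[r(J),d(J))$, and its *work* is $p(J)=w(J)h(J)$. We omit the argument $J$ when it is clear. Logarithms are to base 2, and $x^+=\max\{x,0\}$.

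**Feasible schedule.** A schedule $S$ gives each job a start time $st\in[r,d-w]$, and the job runs during $[st,st+w)$. The load $\ell(S,t)$ is the total height of the jobs running at $t$, and the *peak* is the maximum load. We put
$$\mathrm{cost}(S)=\int g(\ell(S,t))\,dt .$$
The problem asks for integral start times of minimum cost. We write $\mathrm{OPT}$ for this minimum, and $\mathrm{OPT}(\mathcal J')$ for the minimum on a subset $\mathcal J'$. A *partial* schedule may reject some jobs.

**Cost functions.** The function $g:[0,\infty)\to[0,\infty)$ is convex, nondecreasing and not identically zero, with $g(0)=0$. It has *degree at most $\alpha$*, meaning that
$$g(\lambda x)\le\lambda^\alpha g(x)\qquad(\lambda\ge1,\ x\ge0).$$
This covers $x^\alpha$, polynomials with nonnegative coefficients, and convex piecewise linear functions whose slopes are positive and within a factor $\alpha$ of each other. It also covers every convex $g$ with $g(2x)\le(\alpha+1)g(x)$ for all $x$, since then $xg'(x)\le\alpha g(x)$. By convexity, $g(x)/x$ is nondecreasing and $g(x+y)\ge g(x)+g(y)$.

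We assume that $g$ can be evaluated in polynomial time at rational points. Its values are used only to set penalties and to compare sums of nonnegative terms. If they are irrational, polynomially many significant bits are therefore enough.

The first observation allows us to use real start times from now on.

**Observation 1.** *A schedule with real start times can be turned into one with integral start times and no larger cost. For rational start times this takes polynomial time.*

*Proof.* For $\theta\in[0,1)$, replace each start time $st$ by $\lceil st-\theta\rceil$. The result is feasible, and its load in timeslot $t$ is $\ell(S,t+\theta)$. Its cost averaged over $\theta$ is thus $\mathrm{cost}(S)$. There are at most $n+1$ different results, and we take the best. ∎

**Observation 2.** *If every job in a partial schedule runs at some time when the load is at most $y$, then the peak is at most $2y$.*

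*Proof.* Choose such a time for each job, and consider the jobs running at $t$. Those whose chosen time is at most $t$ all run at the latest of these times, so their total height is at most $y$. The other jobs are symmetric. ∎

**Relating to the speed scaling problem.** We apply the algorithm $\mathcal{YDS}$ of Yao, Demers and Shenker [17] to the feasible intervals and works of the jobs. In polynomial time it produces rational speeds $\sigma(J)>0$ and pairwise disjoint sets $E(J)\subseteq I(J)$, each a finite union of intervals. Let $s(t)$ equal $\sigma(J)$ on $E(J)$, and $0$ outside these sets. We use the following standard properties:
$$\sigma(J)\,|E(J)|=p(J),\qquad s(t)\ge\sigma(J)\ \text{ for all }t\in I(J).\tag{1}$$

**Lemma 3.** *Every schedule $S$ of $\mathcal J$ satisfies $\sum_J p(J)\,g(\sigma(J))/\sigma(J)=\int g(s)\le\mathrm{cost}(S)$.*

*Proof.* The equality follows from (1). Let $\ell$ be the load of $S$ and $g'$ the right derivative of $g$. By (1), $\int g'(s)\ell\ge\sum_Jp(J)g'(\sigma(J))=\int g'(s)s$. Now integrate the inequality $g(\ell)\ge g(s)+g'(s)(\ell-s)$. ∎

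We also use the Hardy–Littlewood maximal theorem [16]. For $\psi\ge0$, let $\mathcal M\psi(t)$ be the supremum of the averages of $\psi$ over intervals containing $t$. For every $q>1$ there is a constant $C_q$ such that $\|\mathcal M\psi\|_q\le C_q\|\psi\|_q$.

## 3 Approximation scheme for bounded load

In this section we study a normalized problem with rejections. The job data are rational and all heights are at most $1$. The union of the feasible intervals has length $T$, and the total work is at most $T$. Here $g$ need only be nondecreasing and $1$-Lipschitz on $[0,16]$, with $g(0)=0$. Given a penalty $P\in[0,1]$, the *value* of a partial schedule is
$$\mathrm{val}(S)=\mathrm{cost}(S)+P\cdot(\text{work rejected by }S).$$

Fix $\delta\le1/4$ such that $1/\delta$ is a power of two, and fix an arbitrary partial schedule $S^*$ of peak at most $1$. Without knowing $S^*$, we will find a partial schedule of peak at most $16$ and value at most $\mathrm{val}(S^*)+O(\delta T)$. The constants in $O(\cdot)$ are absolute, while those in $O_\delta(\cdot)$ may depend on $\delta$.

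**Lemma 4.** *Let $H\in\{1,4\}$ and let $f$ be a step function with $0\le f\le H$. Let $S$ be a partial schedule whose load $\ell$ satisfies $\int(\ell-f)^+\le\xi$. Reject every job that runs entirely within $\{\ell>2H\}$. The newly rejected work is at most $2\xi$. The remaining schedule has peak at most $4H$ and cost at most $\int g(f)+\xi$.*

*Proof.* On $\{\ell>2H\}$ we have $\ell\le2(\ell-f)$, which bounds the rejected work. By Observation 2 the new load $\ell'$ is at most $4H$. Hence $g(\ell')\le g(f)+(\ell-f)^+$. ∎

### 3.1 Items and transformations

Cut out the times that lie in no feasible interval. Then rescale time so that the feasible intervals cover $[0,T)$ with $T=n/\delta^2$. All values scale together with $T$. Put
$$N=2T,\qquad D=2\lceil\log N\rceil,\qquad u=\delta^5/D .$$
Any quantity of the form $2^{O_\delta(D)}$ is polynomial in $n$.

**Procedure CONVERT.** Reject all jobs of width less than $1/\delta$. Their total work is at most $\delta T$. Replace each other job by one or more *items*, as follows.

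- The *step* $\gamma\ge1$ is the power of two with $1/\delta\le w/\gamma<2/\delta$. The item width is $\bar w=\mu\gamma$, where $\mu=\lfloor w/\gamma\rfloor+2$. Thus $w+\gamma<\bar w\le(1+2\delta)w$ and $\mu\le3/\delta$.
- The earliest and latest start times are $e^-=\gamma\lfloor r/\gamma\rfloor$ and $e^+=\gamma\lfloor(d-w)/\gamma\rfloor$. The item's *window* is $[e^-,e^++\bar w)\subseteq[0,N)$.
- If $h>\delta^2$, the job becomes one item, whose height is $h$ rounded up to a multiple of $\delta^3$. Otherwise the job is *thin*, and it becomes $\lceil hn/u\rceil$ items of height $u/n$, called *slices*.

The total work increases by $O(\delta T)$. The *family* of an item consists of its height and $\mu$. Its *class* consists of its family and $\gamma$. There are at most $\delta^{-4}$ families, each with at most $D$ classes. A partial schedule of items is *aligned* if every accepted item starts at a multiple of its step.

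**Lemma 5.** *(i) The items have an aligned partial schedule of peak at most $4$ and value at most $\mathrm{val}(S^*)+O(\delta T)$.*

*(ii) Any partial schedule $\bar S$ of the items with peak at most $4$ can be turned, in polynomial time, into a partial schedule of the jobs with peak at most $16$ and value at most $\mathrm{val}(\bar S)+O(\delta T)$.*

*Proof.* (i) If $S^*$ starts a job at $st$, start all its items at $\gamma\lfloor st/\gamma\rfloor$. They cover the job in both time and height. So the integral of their load in excess of $\ell(S^*,\cdot)$ is at most the increase in work, which is $O(\delta T)$. The same bound holds for the increase in rejected work. Apply Lemma 4 with $f=\ell(S^*,\cdot)$ and $H=1$.

(ii) Each converted job independently chooses one of its items uniformly at random. If that item is rejected, so is the job. If it starts at $st$, the job starts at $\max\{r,st\}$. This is feasible, and the job runs within the execution interval of the item because $r<e^-+\gamma$ and $w+\gamma<\bar w$.

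Let $\ell$ be the resulting load and $f=\mathbb E[\ell]$. Then $f\le\ell(\bar S,\cdot)\le4$. The expected rejected work is at most that of $\bar S$ plus $\delta T$. Only thin jobs make a random choice, so the variance of $\ell(t)$ is at most $\delta^2f(t)$. Since $y^+\le\delta+y^2/\delta$, we have
$$\int(\ell-f)^+\le\xi:=\delta T+\frac1\delta\int(\ell-f)^2,\qquad\mathbb E[\xi]\le2\delta T .$$
The quantity $3\xi+P\cdot(\text{rejected work})$ is a sum of terms that each depend on at most two choices. The method of conditional expectations therefore finds choices for which it is at most its mean. Apply Lemma 4 with $H=4$. ∎

### 3.2 The tree and the types

We build a binary tree of intervals with integer endpoints. The root is $[0,N)$, at depth $0$, and the leaves have length $1$. The items are grouped into *types* as the tree is built. All items of a type have the same class and the same window. The two endpoints of this window are the *terminals* of the type.

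Each type has an *owner* node. If $Q$ is the owner of $\tau$ or lies $k$ levels below it, then $\tau$ and each of its terminals have *weight*
$$\omega(\tau,Q)=(5/4)^k$$
at $Q$, where $k=0$ for the owner.

**Procedure PARTITION.** A node $Q=[a,b)$ of length at least $2$ is processed in three steps.

1. *Choose the split point $x$.* Consider the terminals in the interior of $Q$ that belong to types owned by proper ancestors of $Q$. If $Q$ has odd depth and such terminals exist, let $x$ be a weighted median of them. At most half of their weight then lies strictly on either side of $x$. Otherwise let $x=\lfloor(a+b)/2\rfloor$. The children are $Q_1=[a,x)$ and $Q_2=[x,b)$.
2. *Form groups.* The node $Q$ owns every item without an owner whose window lies in $Q$ and has $x$ in its interior. Group these items by class and by *pivot* $z=\min\{e^+,\gamma\lfloor x/\gamma\rfloor\}$.
3. *Shrink windows.* In a group of $m$ items, put $q=\lfloor\delta m\rfloor+1$. Sort the group by increasing $e^-$ and cut the list into blocks of $q$ items, the last block possibly shorter. Raise each $e^-$ to the largest value in its block. Separately, sort by decreasing $e^+$, cut into blocks in the same way, and lower each $e^+$ to the smallest value in its block. Items that share a block in both orders form a type owned by $Q$.

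Every item gets an owner, because its window has integer endpoints and length at least $2$. The tree has at most $D$ levels, so $\sum_Q|Q|\le DN$.

The pivot of an item satisfies $e^-\le z\le e^+$, both before and after shrinking. It is a multiple of $\gamma$ in $(x-\bar w,x]$, so each class has at most $3/\delta$ groups at $Q$. Each group has at most $\delta^{-2}$ types. Hence a node owns at most $3\delta^{-3}$ types per class, and at most $Z:=3\delta^{-7}D$ types in total.

A type is *inherited* at $Q$ if it is owned by a proper ancestor of $Q$ and has a terminal in the interior of $Q$. It is *active* at $Q$ if it is inherited at $Q$ or owned by $Q$. A type inherited at $Q$ is active at the parent of $Q$. Each type is active at no more than two nodes of any level.

**Lemma 6.** *The types active at a node have total weight at most $31Z$.*

*Proof.* Let $\Phi(Q)$ be the total weight of the terminals considered in Step 1 at $Q$. The node adds at most $2Z$ terminals of weight $1$. So each child $Q_i$ satisfies
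$$\Phi(Q_i)\le\tfrac54\big(\Phi(Q)+2Z\big)\quad\text{or}\quad\Phi(Q_i)\le\tfrac54\big(\tfrac12\Phi(Q)+2Z\big),$$
according as $Q$ has even or odd depth. By induction, $\Phi\le22Z$ at even depths and $\Phi\le30Z$ at odd depths. The types owned by $Q$ contribute at most $Z$ more. ∎

**Procedure BUNDLE.** Replace each type of $m$ slices by $\lfloor m/n\rfloor$ items of height $u$, with the same width and window. Each new item stands for $n$ slices, and the leftover slices are rejected.

We call the result the *final instance*. All its heights are at least $u$, and the bounds on families, classes and types still hold. A *position* is a class together with an execution interval in $[0,N)$ that has the width of the class and starts at a multiple of its step.

**Lemma 7.** *The leftover slices have total work $O(\delta T)$. The final instance has an aligned partial schedule $R$ of peak at most $4$ with $\mathrm{val}(R)\le\mathrm{val}(S^*)+O(\delta T)$.*

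*Proof.* We modify the schedule of Lemma 5(i) without ever increasing its load.

First we account for the shrinking of windows. In a group with pivot $z$, list the accepted items that start at or before $z$, in the order used to round $e^-$. Give the $i$-th item the start time of the $(i+q-1)$-th, and reject the last $q-1$ items. In the order of the whole group, the donor is no earlier than the last item of the recipient's block. Its start time therefore lies between the recipient's new $e^-$ and $z$, and is feasible. Treat the items that start after $z$ symmetrically. At most $2\delta m$ of the $m$ items in the group are lost, so the total work lost is $O(\delta T)$.

Next fix a class of slices, of width $\bar w$. Suppose that the schedule puts $m_\pi$ slices at position $\pi$, and that type $\tau$ contains $m_\tau$ slices. Reject fewer than $n$ accepted slices per position and per type, so that at most $n\lfloor m_\pi/n\rfloor$ remain at $\pi$ and at most $n\lfloor m_\tau/n\rfloor$ remain of type $\tau$. Dividing by $n$ gives a fractional assignment of types to feasible positions, with integer capacities $\lfloor m_\tau/n\rfloor$ and $\lfloor m_\pi/n\rfloor$. By integrality of flows, there is an integral assignment of at least the same size. It schedules the items of height $u$.

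This step loses work at most $u\bar w$ per position and per type. A class has at most $N/\gamma$ positions, and there are at most $D/\delta$ classes of slices. So the positions account for at most $3uDN/\delta^2$. The items owned by $Q$ have width at most $|Q|$, and the widths within a family form a geometric sequence. So the types account for at most
$$\sum_Q u\cdot3\delta^{-3}\cdot\delta^{-1}\cdot2|Q|\le6\delta^{-4}uDN=6\delta N .$$
The last bound also covers the leftover slices. ∎

### 3.3 Pools

If the window of an item contains a node, then only the class of the item matters within that node. A *pool* is a multiset of items specified by class alone. We write $+$ for the union of multisets, and we also regard a multiset of positions as a pool.

For a family $\varphi$, let $G_\varphi(\Pi,\gamma)$ be the total work of the items of $\Pi$ that are in family $\varphi$ and have step at least $\gamma$. Define the *deficiency*
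$$\mathrm{def}(\Pi,\Pi')=\sum_\varphi\max_\gamma\big(G_\varphi(\Pi,\gamma)-G_\varphi(\Pi',\gamma)\big)^+ .$$
It satisfies the triangle inequality, is subadditive under unions, and vanishes when $\Pi\subseteq\Pi'$.

To *pack* $\Pi$ into $\Pi'$ is to assign the items of $\Pi$ to items of $\Pi'$, called *containers*. Each container may receive only items of its own family, with total width at most its own width.

Let $Q$ be a node and $\varphi=(h,\mu)$ a family. Let $\rho_\varphi(Q)$ be the number of the form $h\mu2^j$, with $j\in\mathbb Z$, that lies in $(u|Q|/2,\,u|Q|]$. A pool is *$Q$-rounded* if its total work is at most $4|Q|$ and, for every family $\varphi$, the work of each class of $\varphi$ in the pool is a multiple of $\rho_\varphi(Q)$.

**Lemma 8.** *(i) In polynomial time we can delete items of total work at most $\mathrm{def}(\Pi,\Pi')$ from $\Pi$ and pack the rest into $\Pi'$.*

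*(ii) There are $2^{O_\delta(D)}$ $Q$-rounded pools.*

*(iii) For every pool $\Pi$ of work at most $4|Q|$, there is a $Q$-rounded pool $\lfloor\Pi\rfloor_Q$ such that $\mathrm{def}(\lfloor\Pi\rfloor_Q,\Pi)=0$ and $\mathrm{def}(\Pi,\lfloor\Pi\rfloor_Q)\le\delta|Q|/D$.*

*Proof.* (i) Within each family, take the items by nonincreasing width. Put each into any container with enough room, and delete it if there is none. In every container at least as wide as the current item, the free width is a multiple of the item's width. Suppose that the last deleted item has step $\gamma$. At that moment all containers of step at least $\gamma$ are full, and all items of step at least $\gamma$ have been processed. The deleted work in this family is therefore $G_\varphi(\Pi,\gamma)-G_\varphi(\Pi',\gamma)$.

(ii) Each family is described by at most $D$ nonnegative integers whose sum is at most $8/u$. This gives at most $2^{D+8/u}$ possibilities per family.

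(iii) Round every $G_\varphi(\Pi,\gamma)$ down to a multiple of $\rho=\rho_\varphi(Q)$. The rounded values are still nonincreasing in $\gamma$. For classes whose items have work at least $\rho$, the values are already multiples of $\rho$ and do not change. For the other classes, the work of one item divides $\rho$. So the rounded values describe a pool with a whole number of items in each class. Each family loses at most $u|Q|$, and $\delta^{-4}u=\delta/D$. ∎

### 3.4 The dynamic program

A position *crosses* a point if that point lies in its interior. At most $3/\delta$ positions of each class cross a given point.

Let $n_\tau$ be the number of items of type $\tau$ in the final instance, and let $p_\tau$ be the work of one of them. When $\tau$ is active at $Q$, its *quantum* is
$$q(\tau,Q)=\lfloor\delta^2n_\tau/\omega(\tau,Q)\rfloor+1 .$$

**States.** A state at $Q$ is a triple $(X,c,\Pi)$ of the following form.

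- $X$ is a multiset of positions, each crossing an endpoint of $Q$, of total height at most $8$.
- For each type $\tau$ inherited at $Q$, the number $c_\tau\in[0,n_\tau]$ is a multiple of the quantum of $\tau$ at the parent of $Q$. For types owned by $Q$ we put $c_\tau=n_\tau$.
- $\Pi$ is a $Q$-rounded pool.

The *task* of the state is to find a partial schedule inside $Q$ for the following items:

- all items owned by $Q$ or its descendants;
- $c_\tau$ items of each inherited type $\tau$, within their window;
- the items of $\Pi$, with window $Q$.

Together with the load of $X$, the load on $Q$ must be at most $4$. The value of a solution is the integral over $Q$ of $g$ applied to this combined load, plus $P$ times the rejected work. At the root, the task with $X=\Pi=\emptyset$ is the final instance.

**Moves.** Let $Q$ be an internal node with split point $x$. The *destinations* of an active type are the children that meet its window, together with the positions of its class that cross $x$ and lie within both $Q$ and its window. There are at most $4/\delta$ destinations. A *move* chooses:

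1. for each active type $\tau$ and each of its destinations, a number of items to send there, which is a multiple of $q(\tau,Q)$ in $[0,n_\tau]$;
2. a multiset $Y$ of positions inside $Q$ that cross $x$, of total height at most $4$;
3. $Q_i$-rounded pools $A_i$ and $B_i$, for $i=1,2$.

Let $m_\tau$ be the total number of items of type $\tau$ that are sent. We allow $m_\tau>c_\tau$. Let $C_i$ be the pool of items sent to $Q_i$ by types that are not active at $Q_i$. The windows of these items contain $Q_i$.

The move defines a triple for each child $Q_i$:

- Its positions are those that meet $Q_i$ among $X$, $Y$ and the positions filled in Step 1, counted with multiplicity.
- Its count for an inherited type is the number of items of that type sent to $Q_i$.
- Its pool is $A_i+B_i$.

The move is allowed if both triples are states. Its *charge* is
$$P\Big(\sum_{\tau\text{ active}}p_\tau(c_\tau-m_\tau)^++\mathrm{def}(\Pi,\,Y+A_1+A_2)+\mathrm{def}(C_1,B_1)+\mathrm{def}(C_2,B_2)\Big).\tag{2}$$

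**Algorithm $\mathcal B$.** Run CONVERT, PARTITION and BUNDLE. Then compute a number $V$ for every state, working upwards from the leaves.

At a leaf, let $y$ be the load of $X$ on the leaf. Put $V=g(y)+P\cdot(\text{work of }\Pi)$ if $y\le4$, and $V=\infty$ otherwise. At an internal node, $V$ is the minimum, over allowed moves, of the charge plus the values $V$ of the two child states.

Finally, recover a solution for the root state with $X=\Pi=\emptyset$ by Lemma 9 below. Undo the bundling and apply Lemma 5(ii).

**Lemma 9.** *The table can be computed in polynomial time. For every state with $V<\infty$, a solution of its task with value at most $V$ can be found in polynomial time.*

*Proof.* Only $O_\delta(D)$ positions cross one of two given points, and a multiset of total height at most $8$ has at most $8/u=O_\delta(D)$ members. So there are $2^{O_\delta(D)}$ choices for $X$ and for $Y$. Pools are counted by Lemma 8(ii).

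The interval $[0,n_\tau]$ contains at most $1+\delta^{-2}\omega(\tau,Q)\le2^{\delta^{-2}\omega(\tau,Q)}$ multiples of $q(\tau,Q)$. By Lemma 6, there are at most $2^{31Z\delta^{-2}}$ choices for $c$, and at most $2^{124Z\delta^{-3}}$ choices in Step 1. The tree has fewer than $2N$ nodes. This proves the first claim.

We prove the second claim by induction. At a leaf, reject $\Pi$. At an internal node, take an optimal move and solutions for its two child states. Use Lemma 8(i) to pack $\Pi$ into $Y+A_1+A_2$, and to pack $C_i$ into $B_i$. The containers in $Y$ run at their positions, and the other containers are treated as in the children's solutions.

If a container runs, its contents run one after another within its execution interval. If it is rejected, so are its contents, whose work is at most its own. These placements are feasible, because the items of $\Pi$ may run anywhere in $Q$ and those of $C_i$ anywhere in $Q_i$.

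The move provides $m_\tau$ places for type $\tau$. Fill $\min\{c_\tau,m_\tau\}$ of them with actual items. Leave any surplus places empty, and reject any surplus items. The combined load is nowhere larger than in the children's solutions, and (2) pays for all additional rejections. ∎

**Lemma 10.** *The root state with $X=\Pi=\emptyset$ satisfies $V\le\mathrm{val}(R)+O(\delta T)$.*

*Proof.* Let $R_\tau(Q)$ be the number of items of type $\tau$ that $R$ runs inside $Q$. Let $R(Q)$ be the pool of items that $R$ runs inside $Q$ and whose types are owned by proper ancestors of $Q$ but are not active at $Q$. Its work is at most $4|Q|$.

We choose moves from the root downwards, maintaining three invariants:

- $X$ consists of the positions of distinct items of $R$ that cross an endpoint of $Q$;
- $c_\tau\le R_\tau(Q)$ for every inherited type;
- $\mathrm{def}(\Pi,R(Q))=0$.

They hold at the root.

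*The move.* Every item of an active type that $R$ runs inside $Q$ belongs to exactly one destination, since it either crosses $x$ or lies inside a child. Send to each destination the number of items that $R$ has there, rounded down to a multiple of the quantum.

Let $Y$ consist of the positions of the items of $R(Q)$ that cross $x$. Let $A_i^*$ consist of the items of $R(Q)$ that lie inside $Q_i$. Then
$$R(Q)=Y+A_1^*+A_2^*,\qquad R(Q_i)=A_i^*+B_i^*,$$
where $B_i^*$ consists of the items inside $Q_i$ whose types are active at $Q$ but not at $Q_i$. In particular, $C_i\subseteq B_i^*$. Choose $A_i=\lfloor A_i^*\rfloor_{Q_i}$ and $B_i=\lfloor B_i^*\rfloor_{Q_i}$.

By Lemma 8(iii), $\mathrm{def}(A_i+B_i,R(Q_i))=0$. So $A_i+B_i$ has work at most $4|Q_i|$ and is $Q_i$-rounded. The positions passed to $Q_i$ belong to distinct items of $R$ and cross an endpoint of $Q_i$. Their total height is at most $8$, because $R$ has peak at most $4$. Thus the move is allowed and the invariants are preserved.

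*The leaves.* No item fits inside a leaf, so there $R(Q)=\emptyset$ and hence $\Pi=\emptyset$. The load of $X$ is at most that of $R$. The values at the leaves therefore sum to at most $\mathrm{cost}(R)$.

*The charges.* By the third invariant and Lemma 8(iii), the three deficiencies in (2) sum to at most $2\delta|Q|/D$. Over all nodes this is at most $2\delta N$.

Rounding at a destination loses at most $\delta^2n_\tau/\omega(\tau,Q)$ items of type $\tau$. Hence
$$m_\tau\ge R_\tau(Q)-4\delta n_\tau/\omega(\tau,Q).$$
At the owner of $\tau$, the difference $c_\tau-R_\tau(Q)$ is the number of its items rejected by $R$. At every other node where $\tau$ is active, this difference is at most $0$. Moreover, the sum of $1/\omega(\tau,Q)$ over the nodes where $\tau$ is active is at most $2\sum_{k\ge0}(4/5)^k=10$.

So the first terms inside the parentheses of (2), summed over all nodes, are at most the work rejected by $R$ plus $40\delta\sum_\tau n_\tau p_\tau$. The latter quantity is $O(\delta T)$. ∎

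Lemmas 5, 7, 9 and 10 together give the result of this section.

**Theorem 11.** *There is an absolute constant $c_0$ with the following property. For every fixed $\delta$, Algorithm $\mathcal B$ runs in polynomial time and returns a partial schedule $S$ of peak at most $16$ such that*
$$\mathrm{val}(S)\le\mathrm{val}(S^*)+c_0\delta T$$
*for every partial schedule $S^*$ of peak at most $1$.*

## 4 Approximation scheme for the general case

We return to the setting of Section 2. Fix $\eta\le1/2$ such that $1/\eta$ is a positive integer.

### 4.1 Completing a partial schedule

**Procedure INSERT.** Given a partial schedule, add the missing jobs one at a time. Give each the start time that increases the cost least.

The increase is a continuous piecewise linear function of the start time. Its breakpoints occur where the start or end of the job meets a breakpoint of the current load. So the procedure runs in polynomial time.

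The next lemma says that each job can be charged as though it were placed on a background load of any level $\theta$ that is large compared with its speed and not too small compared with its height.

**Lemma 12.** *There is a positive integer $\Lambda$, depending only on $\alpha$ and $\eta$, with the following property. Let $S_0$ be a partial schedule, and let $L$ be the set of its missing jobs. For each $J\in L$, let $\theta(J)\ge\max\{\Lambda\sigma(J),\eta h(J)\}$. Then the schedule $S$ returned by INSERT satisfies*
$$(1-\eta)\,\mathrm{cost}(S)\le\mathrm{cost}(S_0)+\sum_{J\in L}w(J)\Big(g\big(\theta(J)+h(J)\big)-g\big(\theta(J)\big)\Big).$$

*Proof.* Let $\ell$ be the load of $S$. Put $\beta=1/(2\alpha)$ and $\psi=g(\ell)^{1-\beta}$.

Consider the insertion of a job $J$, and let $y\le\ell$ be the load just before it. The increase in cost is at most the expected increase for a uniformly random start time in $[r,d-w]$. With such a start time, the job covers $t\in I(J)$ with a probability $\pi(t)$ that satisfies $\pi(t)\le2w/|I(J)|$ and $\int\pi=w$.

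At times with $y\le\theta$, convexity gives $g(y+h)-g(y)\le g(\theta+h)-g(\theta)$. These times contribute at most the term for $J$ in the statement.

At times with $y>\theta$, we have $h\le y/\eta$ and $\ell>\Lambda\sigma$. The first inequality gives
$$g(y+h)-g(y)\le\frac{\eta h}{y}\,g\Big(y+\frac y\eta\Big)\le(2/\eta)^\alpha\,h\,\frac{g(y)}y\le(2/\eta)^\alpha\,h\,\frac{g(\ell)}\ell .$$
The second inequality and the degree condition give
$$\frac{g(\ell)}\ell=\frac{\psi\,g(\ell)^\beta}\ell\le\frac{\psi\,(\ell/\sigma)^{1/2}g(\sigma)^\beta}\ell\le\Lambda^{-1/2}\,\frac{g(\sigma)^\beta}\sigma\,\psi .$$
Put $\kappa=2(2/\eta)^\alpha\Lambda^{-1/2}$. By (1), these times contribute at most
$$\kappa\,\frac{p(J)}{\sigma(J)}\,g(\sigma(J))^\beta\cdot\frac1{|I(J)|}\int_{I(J)}\psi\ \le\ \kappa\int_{E(J)}g(s)^\beta\,\mathcal M\psi .$$

The sets $E(J)$ are disjoint. By Hölder's inequality, the maximal theorem with $q=1/(1-\beta)$, and Lemma 3, the sum of these contributions is at most
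$$\kappa\,C_q\Big(\int g(s)\Big)^\beta\Big(\int g(\ell)\Big)^{1-\beta}\le\kappa\,C_q\,\mathrm{cost}(S).$$
Choose $\Lambda$ so that $\kappa C_q\le\eta$. ∎

### 4.2 The algorithm

Define the constants
$$K=\Lambda/\eta,\qquad\Gamma=384K/\eta^2,\qquad k=\lceil(2K)^\alpha/\eta\rceil .$$
Choose $\delta$ as in Section 3, small enough that $2c_0\delta(102K\Gamma^k)^\alpha\le\eta$. All these constants depend only on $\alpha$ and $\eta$.

**Procedure CLASSIFY.** Run $\mathcal{YDS}$. A job is *tall* if $h(J)>K\sigma(J)$. Divide the other jobs into $k$ sets according to the residue of $\lfloor\log_\Gamma\sigma(J)\rfloor$ modulo $k$. Let $\nu$ be the residue whose set has the least total $p(J)g(\sigma(J))/\sigma(J)$, and call its members *gap jobs*. By Lemma 3,
$$\sum_{J\text{ gap}}p(J)\,\frac{g(\sigma(J))}{\sigma(J)}\le\frac{\mathrm{OPT}}k .\tag{3}$$

For $i\in\mathbb Z$, put
$$b_i=\Gamma^{ik+\nu+1},\qquad M_i=Kb_{i+1}/\Gamma,\qquad P_i=\frac{g(2M_i)-g(M_i)}{M_i}.$$
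The remaining jobs fall into *bands*
$$\mathcal J_i=\{J\text{ not tall}:\ b_i\le\sigma(J)<b_{i+1}/\Gamma\},$$
of which at most $n$ are nonempty. Let $U_i$ be the union of the feasible intervals of the jobs in $\mathcal J_i$. These jobs have height at most $M_i$. By (1), their total work is at most $M_i|U_i|$, and $s\ge b_i$ on $U_i$. For a partial schedule of $\mathcal J_i$, let $\mathrm{val}_i$ denote its cost plus $P_i$ times its rejected work.

**Algorithm $\mathcal A$.**

1. Run CLASSIFY.
2. For each nonempty band, put $H_i=6M_i$ and divide all heights by $H_i$. Run $\mathcal B$ with cost function $x\mapsto g(H_ix)/g(17H_i)$ and penalty $H_iP_i/g(17H_i)$. Let $S_i$ be the resulting partial schedule, with the original heights restored.
3. Let $S_0$ be the union of the schedules $S_i$. Complete it by INSERT.
4. Make the start times integral by Observation 1.

The calls in Step 2 meet the assumptions of Section 3. Indeed, by convexity, both $P_i$ and the slope of $g$ on $[0,16H_i]$ are at most $g(17H_i)/H_i$. The scaled objective is $\mathrm{val}_i/g(17H_i)$. Each $S_i$ has peak at most $16H_i=96M_i$.

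**Lemma 13.** $\sum_i\mathrm{val}_i(S_i)\le\sum_i\mathrm{OPT}(\mathcal J_i)+\eta\,\mathrm{OPT}$.

*Proof.* Take an optimal schedule of $\mathcal J_i$. As long as some job runs entirely at times when the current load exceeds $3M_i$, reject it. The load at those times stays above $2M_i$, so the cost falls by at least $P_i$ times the work of the job. Thus $\mathrm{val}_i$ never increases. At the end, the peak is at most $6M_i=H_i$ by Observation 2. Theorem 11 therefore gives
$$\mathrm{val}_i(S_i)\le\mathrm{OPT}(\mathcal J_i)+c_0\delta\,g(17H_i)\,|U_i| .$$

We have $g(17H_i)\le(102K\Gamma^k)^\alpha g(b_i)$. If $t\in U_i$, then $b_i\le s(t)$, and so $g(b_i)\le g(s(t))\,b_i/s(t)$. Since the $b_i$ grow by a factor of at least $2$,
$$\sum_ig(b_i)|U_i|\le2\int g(s)\le2\,\mathrm{OPT}.$$
The lemma follows from the choice of $\delta$. ∎

**Lemma 14.** $\mathrm{cost}(S_0)\le(1+\eta)^\alpha\sum_i\mathrm{cost}(S_i)+\eta\,\mathrm{OPT}$.

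*Proof.* Fix a time $t$ with positive load, and let $i$ be the largest index with $t\in U_i$. Let $x=\ell(S_i,t)$, and let $y$ be the total load of the lower bands at $t$. Then
$$y\le96\sum_{j<i}M_j\le192M_{i-1}=\eta^2b_i/2\le\eta^2s(t)/2 .$$
Since $x+y\le\max\{(1+\eta)x,\,2y/\eta\}$, it follows that
$$g(x+y)\le(1+\eta)^\alpha g(x)+g(\eta s(t))\le(1+\eta)^\alpha g(x)+\eta\,g(s(t)).$$
Integrate over $t$ and apply Lemma 3. ∎

**Theorem 15.** *For every fixed $\alpha\ge1$ and $\varepsilon>0$, there is a deterministic polynomial-time algorithm that, given a $\mathsf{GRID}$ instance and a cost function of degree at most $\alpha$, returns a feasible schedule of cost at most $(1+\varepsilon)\,\mathrm{OPT}$.*

*Proof.* We apply Lemma 12 to Step 3 of Algorithm $\mathcal A$. There are three kinds of missing jobs. In each case, the threshold below satisfies $\theta\ge\max\{\Lambda\sigma,\eta h\}$.

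- For a tall job, take $\theta=\eta h$. Its term in Lemma 12 is at most $(1+\eta)^\alpha w\,g(h)$.
- For a gap job, take $\theta=K\sigma\ge h$. By convexity, its term is at most $p\,g(2\theta)/\theta\le(2K)^\alpha p\,g(\sigma)/\sigma$. By (3), these terms sum to at most $\eta\,\mathrm{OPT}$.
- For a job rejected by $S_i$, take $\theta=M_i\ge h$. By convexity, its term is at most $P_i\,p$.

Together with Lemma 14, this shows that the completed schedule $S$ satisfies
$$(1-\eta)\,\mathrm{cost}(S)\le(1+\eta)^\alpha\Big(\sum_i\mathrm{val}_i(S_i)+\sum_{J\text{ tall}}w(J)g(h(J))\Big)+2\eta\,\mathrm{OPT}.$$
Applying the superadditivity of $g$ to an optimal schedule gives
$$\sum_i\mathrm{OPT}(\mathcal J_i)+\sum_{J\text{ tall}}w(J)g(h(J))\le\mathrm{OPT}.$$
By Lemma 13, we conclude that
$$\mathrm{cost}(S)\le\frac{(1+\eta)^{\alpha+1}+2\eta}{1-\eta}\,\mathrm{OPT}.$$
This is at most $(1+\varepsilon)\,\mathrm{OPT}$ when $\eta$ is small enough in terms of $\alpha$ and $\varepsilon$. Step 4 does not increase the cost.

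The algorithm calls $\mathcal B$ at most $n$ times, with a value of $\delta$ that depends only on $\alpha$ and $\varepsilon$. All other steps take polynomial time, and all times, heights and speeds have polynomially many bits. ∎

### 4.3 Lower bound

The following consequences of a classical hardness result show the limits of Theorem 15.

**Theorem 16.** *Unless P = NP, the following hold even for unit heights.*

*(i) For $g(x)=x^\alpha$ with any fixed $\alpha>1$, there is no fully polynomial approximation scheme.*

*(ii) If $g(x)=x^\alpha$ and $\alpha$ is part of the input, then $\mathrm{OPT}^{1/\alpha}$ cannot be approximated in polynomial time within any constant less than $2$.*

*(iii) For $g(x)=(x-1)^+$, no polynomial-time algorithm has a finite ratio.*

*Proof.* It is strongly NP-complete to decide whether jobs with release times and deadlines fit non-preemptively on one machine [10]. Give all these jobs height $1$, and let $W$ be their total width, which we may assume to be polynomially bounded.

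If the jobs fit, the optimum for $x^\alpha$ is $W$. Otherwise every schedule has a timeslot of load at least $2$, and the optimum is at least $\max\{W+2^\alpha-2,\,2^\alpha\}$. The first bound proves (i). The second gives a gap of $2/W^{1/\alpha}$ in (ii), and this exceeds any fixed constant below $2$ for a suitable $\alpha=O(\log W)$. For (iii), the optimum is zero exactly when the jobs fit. ∎

## 5 Implications for peak load and machine minimization

The peak problem asks for the least $H$ such that all jobs can be scheduled with load at most $H$. Machine minimization is its special case with unit heights. The reduction above shows that neither problem has a ratio below $2$ unless P = NP. However, Theorem 15 meets any attainable peak up to an arbitrarily small amount of excess energy.

Let $W=\sum_Jp(J)$. The *overload* of a schedule $S$ above $H$ is $\int(\ell(S,t)-H)^+\,dt$.

**Corollary 17.** *For every fixed $\varepsilon>0$, given $H$, we can compute in polynomial time a schedule of all jobs whose overload above $H$ exceeds the minimum possible overload by at most $\varepsilon W$. In particular, if unit-height jobs fit on $m$ machines, we find a non-preemptive schedule of all of them whose overload above $m$ is at most an $\varepsilon$ fraction of their total processing time.*

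*Proof.* The function $g(x)=x+(x-H)^+$ has degree at most $2$. The cost of a schedule under $g$ is $W$ plus its overload, so $\mathrm{OPT}\le2W$. Apply Theorem 15 with accuracy $\varepsilon/2$. ∎

## 6 Conclusion

Non-preemptive smart grid scheduling admits a PTAS for arbitrary widths, heights and feasible intervals, under every convex cost function of bounded degree. For the cost $x^\alpha$ with $\alpha>1$, it admits no fully polynomial scheme unless P = NP.

The main remaining question is whether the running time can be reduced to $f(\alpha,\varepsilon)$ times a fixed polynomial. Our states use $O_\delta(\log n)$ bits, so this would need a more economical description of the jobs that enter a node. It would also be interesting to handle requests whose power varies during execution. Our packing of narrow items into wide containers relies on their rectangular shape.
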